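\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathbf e}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\noindent}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}
\newcommand{\link}{\par\medskip\noindent - }
\newcommand{\fin}{\ $\blacksquare$\par}

\begin{document}

\begin{center}
{\large\bf Hyperelliptic $d$-osculating covers\\ of prescribed degree, genus and type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{4mm}
\noindent\textbf{Résumé -} Fixons un entier $d\ge2$ et une courbe elliptique quelconque $X$, sur un corps algébriquement clos de caractéristique nulle. Nous déterminons tous les couples (degré, type) des revêtements hyperelliptiques $d$-osculateurs de $X$, ainsi que tous les couples (degré, genre) de ceux qui sont lisses. Le premier problème est aussi résolu pour tout indice de ramification $\rho<2d-1$ imposé au point marqué.

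\vspace*{2mm}
\noindent\textbf{Abstract -} Fix an integer $d\ge2$ and an arbitrary elliptic curve $X$ over an algebraically closed field of characteristic zero. We determine all pairs (degree, type) of hyperelliptic $d$-osculating covers of $X$, and all pairs (degree, genus) of the smooth ones. The first problem is also solved for every prescribed ramification index $\rho<2d-1$ at the marked point. The resulting families have pure dimension $d-(\rho+1)/2$ and smooth general members. Over $\mathbb C$, they give solutions of the $KdV$ hierarchy of every genus $g\ge d$ which are doubly periodic along the $d$-th flow.

\bigskip
\noindent\textbf{\large Abridged version}
\medskip

Fix an elliptic curve $(X,q)$ over an algebraically closed field $\mathbb K$ of characteristic $0$, with half-periods $\omega_0=q,\omega_1,\omega_2,\omega_3$. No genericity is assumed. Fix also $d\ge2$, and put
$$m:=2d-1 .$$
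We write $\ee_0,\dots,\ee_3$ for the standard basis of $\mathbb R^4$, and set $v^{(1)}=\sum v_i$ and $v^{(2)}=\sum v_i^2$ for $v\in\mathbb R^4$. The set $\N$ contains $0$.

A \emph{hyperelliptic cover} is a finite morphism $\pi:(\Gamma,p)\to(X,q)$, where the complete integral curve $\Gamma$ is a double cover of $\PP^1$ ramified at the smooth point $p$. Let $g$ be its arithmetic genus. For $1\le j\le g$, the polar parts at $p$ of order at most $2j-1$ span a $j$-dimensional subspace $W_j\subset H^1(\Gamma,O_\Gamma)$. It is the $j$-th osculating space at $p$ to the Abel embedding of $\Gamma$.

\head{Definition 1 {\rm(cf.\ \cite{T1})}}
\textit{The cover $\pi$ is $d$-osculating if the line $\pi^*H^1(X,O_X)$ lies in $W_d$ and not in $W_{d-1}$. Its invariants are its degree $n$, its ramification index $\rho$ at $p$, and its type $\gamma\in\N^4$, whose definition is recalled in 1.1.}

\medskip
The index $\rho$ is odd and at most $m$, and $2d+1\le 2g+1\le\gamma^{(1)}$. If $\Gamma$ is smooth and $2g+1=\gamma^{(1)}$, then $\gamma_i$ counts the Weierstrass points other than $p$ over $\omega_i$.

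\head{Remark 2}
Over $\mathbb C$, such a cover yields a $g$-dimensional family of $KdV$ solutions which are doubly periodic along the $d$-th flow (cf.\ \cite{T2}\,\S4). For $d=1$ see \cite{TV}, \cite{T4}, and for $d=2$ see \cite{Sm}, \cite{FT}. For general $d$, Treibich proved that $(2g+1)^2\le m(8n+m)$, and that $\gamma^{(2)}\le m(2n-2)+3$ when $\rho=1$. In \cite{T1} he constructed $(d-1)$-dimensional families of smooth covers for certain types, with
$$\rho=1,\qquad \gamma^{(2)}=m(2n-2)+3 .$$
This boundary case was developed in \cite{T2} and, through the nef cone of a rational surface $\tilde S$, in \cite{T3}. It allows at most one degree for each type. There the covers come from smooth rational curves of $\tilde S$, which move in linear systems. Away from the boundary these rational curves are singular, and their existence is the issue settled here.

\head{Definition 3}
\textit{A vector $\alpha\in\Z^4$ is odd if $\alpha^{(1)}$ is odd. Its index $k(\alpha)$ is then the position of the coordinate whose parity differs from that of the other three, and we put $a(\alpha):=\frac12(\alpha^{(2)}-1)$. For $\gamma\in\N^4$, let $h(\gamma)$ be $4$, $2$ or $1$, according as three, exactly two, or at most one of $\gamma_1,\gamma_2,\gamma_3$ vanish. Given $(n,\rho,\gamma)$, put
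$$I(\alpha):=n+m\,a(\alpha)-\gamma\cdot\alpha-\rho\,\delta_{k(\alpha),0},\qquad
N(c):=n-\gamma\cdot c+\tfrac m2\,c^{(2)}\quad(c\in\mathbb R^4).$$}

\head{Theorem 4}
\textit{Let $n\ge1$, $\gamma\in\N^4$, and let $\rho$ be odd with $1\le\rho\le 2d-3$. The curve $X$ has a hyperelliptic $d$-osculating cover with invariants $(n,\rho,\gamma)$ if and only if:}
\begin{enumerate}
\item[(A)] \textit{$\gamma_0+1\equiv\gamma_1\equiv\gamma_2\equiv\gamma_3\equiv n\pmod 2$, $h(\gamma)$ divides $n$, and $\gamma^{(1)}\ge2d+1$;}
\item[(B)] \textit{$I(\alpha)\ge0$ for every odd $\alpha\in\N^4$;}
\item[(C)] \textit{$N(2l\ee_0)+\gamma_1+\gamma_2+\gamma_3\ge2\rho+2$ for every $l\in\N$;}
\item[(D)] \textit{if $h(\gamma)>1$, then $N(c)\ge h(\gamma)\rho$ for every $c\in\N^4$ with $c^{(1)}$ even whose support is contained in that of $\gamma$.}
\end{enumerate}
\textit{In that case, the covers with these invariants and arithmetic genus $\frac12(\gamma^{(1)}-1)$ form a non-empty family of pure dimension $d-\frac12(\rho+1)$, and the general member of each component is smooth. For $\rho=1$, conditions {\rm(C)} and {\rm(D)} follow from {\rm(A)} and {\rm(B)}.}

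\head{Corollary 5}
\textit{The curve $X$ has a hyperelliptic $d$-osculating cover of degree $n$ and type $\gamma$ if and only if {\rm(A)} holds and one of the following does:}
\begin{enumerate}
\item \textit{$n\ge\max\{\gamma\cdot\alpha-m\,a(\alpha)+\delta_{k(\alpha),0}\ :\ \alpha\in\N^4\text{ odd}\}$;}
\item \textit{$(n,\gamma)=(m\,a(\alpha),m\alpha)$ for an odd $\alpha\in\N^4$ of index $0$.}
\end{enumerate}
\textit{In the first case there is a $(d-1)$-dimensional family of such covers which are smooth of genus $\frac12(\gamma^{(1)}-1)$ and unramified at $p$.}

\link To describe the possible genera, put
$$g(n,d):=\min_{l\in\N}\left\lfloor\frac{2n-1-l+m\,l(l+1)}{2l+1}\right\rfloor .$$
For $l\ge1$, let $L_l$ be the cover of degree $\frac12l(l+1)$ and arithmetic genus $l$ defined after Proposition 1.2. Over $\mathbb C$ it is the spectral curve of the Lamé potential $l(l+1)\wp$.

\head{Theorem 6}
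\textit{Let $n$ and $g$ be positive integers.}
\begin{enumerate}
\item \textit{The curve $X$ has a smooth hyperelliptic $d$-osculating cover of degree $n$ and genus $g$, unramified at $p$, if and only if $d\le g\le g(n,d)$. It then has a $(d-1)$-dimensional family of them.}
\item \textit{Allowing ramification at $p$ leaves this range of genera unchanged, unless $n=\frac12m\,l(l+1)$ with $L_l$ smooth. In that case the range becomes $d\le g\le ml+d-1$.}
\end{enumerate}

\head{Remark 7}
By Remark 2, every lattice and every pair $(n,g)$ with $d\le g\le g(n,d)$ give a $(g+d-1)$-dimensional family of $KdV$ solutions, doubly periodic along the $d$-th flow.

Corollary 5 and Theorem 6 account for all values of $\rho$. Theorem 4, on the other hand, becomes false for $\rho=2d-1$ (Example 1.11). We do not determine which of the pairs in Corollary 5 also occur with that last index.

\bigskip
\noindent\textbf{\large Full version}
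\medskip

\noindent\textbf{1.1} We use the surfaces of \cite{TV} and \cite{T1}; see also \cite{T3}\,\S3. Let $z$ be an odd local parameter at $q$. The ruled surface $S\to X$ has a fibre coordinate $T_0$ over $X\setminus\{q\}$ and a fibre coordinate $T_1=T_0+1/z$ near $q$. We write $T$ for either of them and put $v=1/T$. Let $C_o$ be the section $v=0$, so that $C_o^2=0$, and let $S_i$ be the fibre over $\omega_i$.

The involution $\tau$ of $S$ lifts $[-1]$ and changes the sign of $T$. Its fixed points on $S_i$ are $s_i\in C_o$ and $r_i\notin C_o$. Let $e:S^\bot\to S$ blow up these eight points, with exceptional curves $s_i^\bot,r_i^\bot$, and let $\varphi:S^\bot\to\tilde S$ be the quotient by $\tau$. The surface $\tilde S$ is smooth and rational, and $\varphi$ is branched along the images $\tilde s_i,\tilde r_i$ of the exceptional curves. Let $\tilde C_o$ be the image of the strict transform of $C_o$. The exterior product of $dT$ with a non-zero regular differential of $X$ descends to a $2$-form $\Omega$ on $\tilde S$, with divisor
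$$K_{\tilde S}=-2\tilde C_o-\textstyle\sum_i\tilde s_i .$$
We denote by $\phi_0:\tilde S\to X/\pm1\cong\PP^1$ the induced ruling, and by $\bar\omega_i$ the image of $\omega_i$ in its base.

We recall the following criterion (cf.\ \cite{T2}, 2.6, 3.7, 3.8). A hyperelliptic cover of arithmetic genus $g\ge d$ is $d$-osculating if and only if it lifts to an equivariant morphism $\iota:\Gamma\to S$ with $\iota^*C_o=mp$. The morphism $\iota$ is then unique and lifts to $\iota^\bot:\Gamma\to S^\bot$. The type is defined by $\gamma_i=\deg(\iota^\bot)^*r_i^\bot$.

\head{Proposition 1.2 {\rm(cf.\ \cite{TV}; \cite{T1}, 1.8; \cite{T4}\,\S2)}}
\textit{For every odd $\alpha\in\N^4$, of index $k$, there is a unique $(-1)$-curve $\tilde Z_\alpha\subset\tilde S$ such that
$$\varphi^*\tilde Z_\alpha\sim e^*(a(\alpha)C_o+S_k)-s_k^\bot-\textstyle\sum_i\alpha_ir_i^\bot .$$}

Thus $\tilde Z_\alpha\cdot\tilde C_o=0$, $\tilde Z_\alpha\cdot\tilde s_i=\delta_{i,k}$, $\tilde Z_\alpha\cdot\tilde r_i=\alpha_i$, and $\phi_0$ has degree $a(\alpha)$ on $\tilde Z_\alpha$.

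Let $\lambda(l)\in\N^4$ be the vector of index $0$ and sum $2l+1$ whose coordinates differ by at most $1$. It has four permutations, one of each index. Among integer vectors of sum $2l+1$, they are exactly those which minimize $a$, and $a(\lambda(l))=\frac12l(l+1)$. We put $L_l:=\varphi^*\tilde Z_{\lambda(l)}$.

\head{Definition 1.3}
\textit{Let $n\ge1$, let $\rho\le m$ be odd and positive, and put $b:=\frac12(m-\rho)$. A model with invariants $(n,\rho,\gamma)$ is a morphism $f:\PP^1\to\tilde S$, with image not contained in $\tilde C_o\cup\bigcup_i\tilde s_i$, such that
$$f^*\tilde C_o=b\,\infty,\qquad f^*\tilde s_i=\rho\,\delta_{i,0}\,\infty,\qquad \deg f^*\tilde r_i=\gamma_i,\qquad \deg(\phi_0\circ f)=n .$$
We let $\Gamma_f$ be the curve $\PP^1\times_{\tilde S}S^\bot$, normalized over $\infty$.}

\head{Proposition 1.4 {\rm(cf.\ \cite{T3}, 3.8--3.11)}}
\textit{The curve $\Gamma_f$ has arithmetic genus $\frac12(\gamma^{(1)}-1)$, and it is smooth if and only if $\sum_if^*\tilde r_i$ is reduced. The $d$-osculating covers with invariants $(n,\rho,\gamma)$ are exactly the partial normalizations, of arithmetic genus at least $d$, of the curves $\Gamma_f$ attached to models with these invariants. A cover determines its model up to an affine change of coordinate.}

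\head{Proof}
The curve $\Gamma_f$ is the double cover of $\PP^1$ with branch divisor $\infty+\sum_if^*\tilde r_i$. This gives the first assertion.

Near $\tilde s_0\cap\tilde C_o$, these two curves have equations $z^2=0$ and $v/z=0$. Hence $(z,v)$ have orders $(\rho,m)$ at $p$ if and only if $(z^2,v/z)$ have orders $(\rho,b)$ at $\infty$. It follows that the quotient of $\iota^\bot$ by the involutions is a model $f$, and $\Gamma$ maps birationally to $\Gamma_f$. Conversely, the equivariant map $\Gamma_f\to S$ pulls $C_o$ back to $mp$. The criterion of 1.1 gives the remaining claims.\fin

\link Once a single model with $\rho<m$ exists, smoothness and the dimension follow. The infinitesimal argument is the usual one for Severi varieties (cf.\ \cite{CH}\,\S2).

\head{Proposition 1.5}
\textit{Assume $b\ge1$. Every component of the variety of models with invariants $(n,\rho,\gamma)$ has dimension $b+2$, and $\Gamma_f$ is smooth for its general member $f$.}

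\head{Proof}
At a model, every component of $\mathrm{Hom}(\PP^1,\tilde S)$ has dimension at least $2-\deg f^*K_{\tilde S}=m+2$ (cf.\ \cite{Ko}, II.1). Models are locally cut out by $b+\rho$ equations. So each component $M$ of their variety has dimension at least $b+2$.

Let $\mu$ be the degree of a general $f\in M$ onto its image. Since $f^{-1}(\tilde s_0)=\{\infty\}$, we can write $f=f_1\circ Q$, where $f_1$ normalizes the image and $Q$ is a polynomial of degree $\mu$. Then $\mu$ divides $b$ and $\rho$, and $f_1$ has contact orders $b/\mu$ and $\rho/\mu$ at $\infty$. If the images form a family of dimension $s$, then $\dim M\le s+\mu+1$.

Over a smooth variety $V$, étale over a dense open subset of this family, we may normalize the images simultaneously. A non-zero tangent vector to $V$ gives a section $\theta$ of $f_1^*T_{\tilde S}$ which is not generically tangent to the curve. Hence the linear map
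$$\theta\mapsto\eta:=\Omega(\theta,df_1)$$
is injective on the tangent space of $V$. The $1$-form $\eta$ is regular on $\mathbb A^1$. Near $f_1(\infty)$, the form $\Omega$ is a unit times $\frac1\chi\frac{d\chi}\chi\wedge\frac{d\sigma}\sigma$, where $\chi$ and $\sigma$ are equations of $\tilde C_o$ and $\tilde s_0$. The contact orders are constant on $V$, so $\theta(\chi)/\chi$ and $\theta(\sigma)/\sigma$ are regular at $\infty$. Thus $\eta$ has there a pole of order at most $b/\mu+1$. In other words $\eta=P(x)dx$ with $\deg P<b/\mu$, and $s\le b/\mu$. We obtain
$$b+2\le\dim M\le s+\mu+1\le b/\mu+\mu+1\le b+2 .$$
So $\dim M=b+2$, $s=b/\mu$, and $Q$ is a general polynomial of degree $\mu$.

Suppose that some $f_1^*\tilde r_i$ has a multiple point for general $f_1$. After replacing $V$, this point varies regularly. Both $\theta$ and $df_1$ are tangent to $\tilde r_i$ there, so all the forms $\eta$ have a common zero in $\mathbb A^1$. This contradicts $s=b/\mu$. Hence $\sum_if_1^*\tilde r_i$ is reduced, and so is its pull-back by the general polynomial $Q$.\fin

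\link The obstructions and the construction both use further rulings of $\tilde S$. They are indexed by the centres of the cells of the classical tiling of $\mathbb R^4$ by cross-polytopes.

\head{Definition 1.6}
\textit{A centre is a vector $c$ which either lies in $\N^4$ and has even sum, or lies in $(\frac12+\N)^4$.}

\medskip
Exactly eight odd vectors of $\Z^4$ lie at distance $1$ from a centre $c$. In the first case they are the $c\pm\ee_i$. In the second they are the odd vectors among the $c+\frac12(\pm1,\pm1,\pm1,\pm1)$. Two odd vectors have the same index if and only if the coordinates of their difference all have the same parity. Hence the eight vectors can be written
$$c\pm u_0,\ \dots,\ c\pm u_3,\qquad\text{with $(u_k)$ orthonormal and } k(c\pm u_k)=k .$$
Call the index $k$ \emph{free} if both $c\pm u_k$ lie in $\N^4$, and \emph{blocked} otherwise. So $k$ is blocked exactly when $u_k=\pm\ee_i$ for some $i$ with $c_i=0$. If $c_i=c_j=0$, the two other coordinates of $c$ have equal parity, and $\{k(c+\ee_i),k(c+\ee_j)\}=\{i,j\}$. Therefore:
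\begin{equation}\label{blocked}
\begin{gathered}
\text{two indices $i\ne j$ are both blocked if and only if $c_i=c_j=0$,}\\
\text{and then $\{\pm u_i,\pm u_j\}=\{\pm\ee_i,\pm\ee_j\}$.}
\end{gathered}
\end{equation}

\head{Proposition 1.7}
\textit{For every centre $c$ there is a ruling $\phi_c:\tilde S\to X/\pm1$, with section $\tilde C_o$, whose fibre $F_c$ over $\bar\omega_k$ is
$$\tilde s_k+\tilde Z_{c+u_k}+\tilde Z_{c-u_k}\ \text{ if $k$ is free},\qquad
\tilde s_k+2\tilde Z_{c+\ee_i}+\tilde r_i\ \text{ if $k$ is blocked and $u_k=\pm\ee_i$}.$$
Moreover $F_c\cdot\tilde r_i=2c_i$, the degree of $\phi_0$ on $F_c$ is $c^{(2)}$, and every model $f$ satisfies
$$\deg f^*F_c=N(c),\qquad 2\deg f^*\tilde Z_\alpha=I(\alpha).$$}

\head{Proof}
By 1.2, each of the four divisors pulls back to the numerical class of
$$e^*(c^{(2)}C_o+2S_0)-2\textstyle\sum_ic_ir_i^\bot .$$
As $\tilde S$ is rational, they are linearly equivalent. They have square $0$ and no common component, so two of them span a pencil without base points. This pencil has degree $1$ on $\tilde C_o\cong X/\pm1$. It therefore has connected fibres and is complete. Since $F_c\cdot K_{\tilde S}=-2$, its general fibre is a smooth rational curve. For $c=0$ we recover $\phi_0$.

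The remaining formulas follow by intersection, because $\varphi^*f_*\PP^1$ has the numerical class of $e^*(nC_o+mS_0)-\rho s_0^\bot-\sum_i\gamma_ir_i^\bot$.\fin

\head{Proposition 1.8}
\textit{The invariants of a hyperelliptic $d$-osculating cover satisfy {\rm(A)}. They satisfy {\rm(B)}, unless the model $f$ maps onto some $\tilde Z_\alpha$. In that case $k(\alpha)=0$, $\rho=m$, $(n,\gamma)=(m\,a(\alpha),m\alpha)$, and $f:\PP^1\to\tilde Z_\alpha$ is a polynomial of degree $m$. If $\rho<m$, they satisfy {\rm(B)}, {\rm(C)} and {\rm(D)}.}

\head{Proof}
The fibres of $\phi_0$ over the $\bar\omega_k$ give the congruences modulo $2$. By 1.4, $\gamma^{(1)}\ge2g+1\ge2d+1$. By 1.7, $I(\alpha)\ge0$ unless $f$ maps onto $\tilde Z_\alpha$; this is the nefness test used in \cite{T3}. The description of the exceptional case follows from $\tilde Z_\alpha\cdot\tilde C_o=0$ and $\tilde Z_\alpha\cdot\tilde s_i=\delta_{i,k(\alpha)}$.

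Let $c$ be a centre, and put $\psi=\phi_c\circ f$ and $N=N(c)$. If $\rho<m$, then $f(\infty)$ lies on the section $\tilde C_o$. Near that point the fibre of $\phi_c$ is the reduced curve $\tilde s_0$. So $\psi$ is non-constant of degree $N$, with $\psi(\infty)=\bar\omega_0$ and ramification index $\rho$ at $\infty$.

Take $c=2l\ee_0$. By \eqref{blocked} and 1.7, for $j=1,2,3$ the divisor $\psi^*\bar\omega_j$ is the sum of $f^*\tilde r_j$ and twice an effective divisor. The Riemann--Hurwitz formula gives
$$\rho-1+\textstyle\sum_{j=1}^3\frac12(N-\gamma_j)\le2N-2,$$
which is (C).

Now let $h=h(\gamma)>1$ and take $c$ as in (D). By \eqref{blocked} and 1.7, $\psi^*\bar\omega_j$ is even for each $j\ge1$ with $\gamma_j=0$. Extracting square roots, we see that $\psi$ factors through the Galois cover $\PP^1\to\PP^1$, with group $\Z/2$ or $(\Z/2)^2$, branched at these two or three points. This cover has degree $h$ and is unramified over $\bar\omega_0$. Hence $h$ divides $N$ and $N/h\ge\rho$, which is (D). For $c=0$ the factorization holds whatever the value of $\rho$, so $h$ divides $n$.\fin

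\link We turn to existence. We first build auxiliary covers of small genus, subject to no osculating condition. The trees of cylinders used for this are those of Lindsey \cite{Lin}; for genus $2$, cf.\ \cite{HL}. Given an odd $\rho\ge1$, call $(N,\nu)\in\N\times\N^4$ \emph{admissible} if
\begin{enumerate}
\item[(H1)] $N-\nu_k-\rho\,\delta_{k,0}\in2\N$ for $k=0,\dots,3$;
\item[(H2)] $\nu^{(1)}\ge\rho+2$;
\item[(H3)] $h(\nu)$ divides $N$, and $N\ge h(\nu)\rho$.
\end{enumerate}
By (H1), $\nu^{(1)}$ is odd.

\head{Proposition 1.9}
\textit{If $(N,\nu)$ is admissible, then $X$ has a smooth hyperelliptic cover of degree $N$, with ramification index $\rho$ at $p$, and with exactly $\nu_k$ Weierstrass points other than $p$ over $\omega_k$.}

\head{Proof}
It suffices to find $\psi:\PP^1\to X/\pm1$ of degree $N$ such that $\infty$ lies over $\bar\omega_0$ with index $\rho$, and the other points over $\bar\omega_k$ are $\nu_k$ simple points and some double points. The normalized fibre product with $X$ is then the required cover. By Riemann's existence theorem this is a question about permutations, independent of $\mathbb K$ and of the positions of the $\bar\omega_k$. We may thus take $X=\mathbb C/\Z[i]$, $\omega_1=\frac12$, $\omega_2=\frac i2$, $\omega_3=\frac{1+i}2$, and permute $\nu_1,\nu_2,\nu_3$ at will.

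\step{Reduction to $\nu^{(1)}=\rho+2$.}
If $\nu^{(1)}\ge\rho+4$, some $(N,\nu-2\ee_k)$ is admissible. This is clear if $\nu_0\ge2$ or some $\nu_j\ge3$. Otherwise $\nu=(1,2,2,2)$, or $\rho=1$ and $\nu=(1,2,2,0)$ up to order, and we replace a $2$ by $0$. In a realization of $(N,\nu-2\ee_k)$, the monodromy at $\bar\omega_k$ has a $2$-cycle. Moving this transposition to a new branch point preserves connectedness and genus, and realizes $(N,\nu)$.

\step{The construction for $\nu^{(1)}=\rho+2$.}
Take cylinders $K_j=(\mathbb R/l_j\Z)\times[0,H]$, $1\le j\le J$, with $l_j$ and $H$ positive integers. Equip $K_j$ with the involution $\sigma(x,y)=(\theta_j-x,H-y)$, where $\theta_j\in\{0,1\}$. Divide the lower boundaries into segments with integer endpoints, of two kinds. For each $j<J$ there is a \emph{link}, that is, a pair of segments $A\subset K_j$ and $A'\subset K_{j+1}$ of equal length. The remaining segments are $\ell\ge1$ \emph{legs}, all on $K_1$. We shall always have $2(J-1)+\ell=\rho$.

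Glue by translations $A$ to $\sigma A'$ and $A'$ to $\sigma A$ for each link, and each leg to its image under $\sigma$. We obtain a closed connected surface with an involution $\sigma$. The map $x+iy$ sends it equivariantly to $X$, with degree $H\sum l_j$.

In the quotient by $\sigma$, each cylinder becomes a disc, the two segments of a link are identified, and each leg is folded at its midpoint. The folds identify all the endpoints on $K_1$. The successive links then identify the endpoints on $K_2,\dots,K_J$ with the same point, which we call $\infty$. The quotient has Euler characteristic $J-(J-1+\ell)+(\ell+1)=2$, so it is a sphere. The angle at $\infty$ is $\rho\pi$, so the induced map $\psi$ has index $\rho$ there.

The other points over the $\bar\omega_k$ are double, except for the images of the fixed points of $\sigma$. These are of two sorts. The midpoint of a leg lies over $\omega_0$ if its length is even, and over $\omega_1$ if it is odd. Each $K_j$ contains the fixed points $(\theta_j/2,H/2)$ and $((\theta_j+l_j)/2,H/2)$. Suppose $H=1$. If $l_j$ is odd, one of these lies over $\omega_2$ and the other over $\omega_3$. If $l_j$ is even, both lie over $\omega_2$ or both over $\omega_3$, according to the choice of $\theta_j$. It remains to choose the data.
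\begin{enumerate}
\item If $h(\nu)=1$, arrange that $\nu_2,\nu_3>0$. Take $H=1$, $J=\frac12(\nu_2+\nu_3)$, links of length $1$, $\nu_0$ legs of length $2$ and $\nu_1$ legs of length $1$. The degree is $\rho+\nu_0$, and we bring it to $N$ by adding an even length to one leg. The number of odd $l_j$ is $1$ if $N$ is odd and $2$ if $N$ is even. Since $\nu_2\equiv\nu_3\equiv N\pmod2$, suitable $\theta_j$ give $\nu_2$ and $\nu_3$.
\item If $h(\nu)=2$, arrange that $\nu_1=\nu_3=0$. Take $H=1$, $J=\nu_2/2$, $\ell=\nu_0$, all segments of length $2$ and all $\theta_j=0$. The degree is $2\rho$. Lengthening a leg by an even amount gives any even $N\ge2\rho$.
\item If $h(\nu)=4$, take $H=2$, $J=1$, $\theta_1=0$ and $\rho$ legs of length $2$. All $\rho+2$ fixed points listed above lie over $\omega_0$. The degree is $4\rho$. Lengthening a leg by an even amount gives any multiple $N\ge4\rho$ of $4$.\fin
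\end{enumerate}

\link The next statement is the main step. The families of \cite{T1} are spanned by divisors made of $C_o$ and exceptional curves. We replace $C_o$ by a cover given by 1.9, and the linear system by a degeneration to the normal cone of $C_o$, as in the theory of relative stable maps (cf.\ \cite{Li}).

\head{Proposition 1.10}
\textit{Let $c$ be a centre, and let $\alpha(1),\dots,\alpha(r)\in\N^4$ be odd vectors, not necessarily distinct, with $r\le m$. Let $\nu_k$ be the number of those of index $k$, and suppose that $(n_0,\nu)$ is admissible. Then there is a model with invariants $(n,\rho,\gamma)$, where
$$\gamma=\sum_j\alpha(j)+(m-r)c,\qquad n=n_0+\sum_ja(\alpha(j))+\frac{m-r}2\,c^{(2)} .$$
If every $\alpha(j)$ is one of the vectors $c\pm u_k$, the formula for $n$ amounts to $N(c)=n_0$.}

\head{Proof}
The last assertion holds because the two formulas give
$$N(c)=n_0+\tfrac12\textstyle\sum_j\big((\alpha(j)-c)^{(2)}-1\big).$$

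\step{Step 1. A degeneration of $\tilde S$.}
Let $t$ be the coordinate of $\mathbb A^1$. Blow up $S\times\mathbb A^1$ along $C_o\times\{0\}$, and put $w=tT$. The coordinates $T$ differ by translations, so $w$ is globally defined on the exceptional divisor $P$ and identifies it with $X\times\PP^1$. The special fibre is $S\cup P$, with $C_o$ glued to $\{w=0\}$. Near this curve, $t=vw$. The strict transform of $C_o\times\mathbb A^1$ meets $P$ along $\{w=\infty\}$.

The involution $\tau$ lifts, and changes the signs of $v$ and $w$. Its fixed locus consists of eight disjoint sections over $\mathbb A^1$, through the points $r_i\in S$ and $(\omega_i,\infty)\in P$, and of the four isolated points $(\omega_i,0)\in P$. Blow up this locus and divide by $\tau$. The result is a smooth threefold $Y$, projective over $\mathbb A^1$, which is the product family with fibre $\tilde S$ over $t\ne0$.

Let $z$ now denote an odd parameter at $\omega_i$. Over $(\omega_i,0)$, the threefold $Y$ has the charts
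$$(z^2,\,v/z,\,w/z),\qquad (v^2,\,w/v,\,z/v),\qquad (w^2,\,v/w,\,z/w).$$
In the first, $t$ is the product of the three coordinates. In the others it is the product of the first two. So the special fibre is a reduced divisor with normal crossings,
$$Y_0=\tilde S+\tilde P+\Pi_0+\dots+\Pi_3 ,$$
where $\tilde P$ is the minimal resolution of $P/\tau$ and $\Pi_i\cong\PP^2$. Its double curves are $\tilde S\cap\tilde P=\tilde C_o$ and, in each $\Pi_i$, the two lines $\Pi_i\cap\tilde S=\tilde s_i$ and $\Pi_i\cap\tilde P$.

Let $\mathcal C,\mathcal S_i,\mathcal R_i$ be the closures of the divisors swept out by $\tilde C_o,\tilde s_i,\tilde r_i$ for $t\ne0$. The divisors $\mathcal C$ and $\mathcal S_i$ meet $Y_0$ only in $\tilde P$, over $w=\infty$. The divisor $\mathcal R_i$ cuts out $\tilde r_i\subset\tilde S$. The form $\Omega\wedge dt$ shows that
\begin{equation}\label{KY}
-K_Y\sim2\,\mathcal C+\textstyle\sum_i\mathcal S_i+(\text{a divisor supported on }Y_0).
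\end{equation}

\step{Step 2. A tree in $Y_0$.}
Let $\pi_0:(\Gamma_0,p)\to(X,q)$ be a cover given by 1.9 for $(n_0,\nu)$. Write $\Gamma_0$ as $y^2=R(x)$ with $\deg R=r$. Choose a general polynomial $Q$ of degree $\frac12(m-r)$. The odd function $yQ(x)$ has simple zeros, and a single pole, of order $m$, at $p$. The equivariant map $(\pi_0,yQ):\Gamma_0\to P$ induces a map from $B_0:=\PP^1$ to $\tilde P$.

As in 1.4, the pull-backs of $\mathcal C$ and $\mathcal S_i$ to $B_0$ are $b\,\infty$ and $\rho\,\delta_{i,0}\,\infty$. The curve $B_0$ meets the double locus of $Y_0$ only at the roots of $R$ and $Q$. We attach further curves at these points.

The roots of $R$ can be matched with the $\alpha(j)$ so that the $j$-th root lies over $\bar\omega_k$, where $k=k(\alpha(j))$. At this root $w^2$ is a local parameter of $B_0$. By the third chart, $B_0$ meets $\Pi_k$ transversally there, away from $\tilde S$. The curve $\tilde Z_{\alpha(j)}\subset\tilde S$ meets $\Pi_k$ transversally at one point, away from $\tilde P$. We join these two points by a line $\ell_j\subset\Pi_k$, and attach the chain $\ell_j\cup\tilde Z_{\alpha(j)}$.

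At a root of $Q$, the curve $B_0$ meets $\tilde C_o$ transversally at a general point. We attach there the smooth fibre $F_c\subset\tilde S$ through that point.

We have built a stable map $f_0:(B,\infty)\to Y$ of genus $0$. Each component of $B$ maps into exactly one component of $Y_0$, and adjacent ones map into different components. The preimage of the double locus is the set of nodes, and both branches at a node are transverse to it.

Let $E$ be a component of $Y_0$, and let $s$ be the number of nodes on the part of $B$ mapping into $E$. The rest of $B$ has degree $s$ on $E$. That part itself has degree $-s$, because $E\sim-(Y_0-E)$. Hence $B$ has degree $0$ on $E$. By \eqref{KY}, its degree on $-K_Y$ is $2b+\rho=m$.

Work in an étale chart, at $[f_0]$, of the stack of one-pointed stable maps of genus $0$ to $Y$. Each component has at least the expected dimension, here $m+(\dim Y-3)+1=m+1$ (cf.\ \cite{FP}; \cite{Ko}, II.1.7). Let $\mathcal W$ be the locus where local equations of $\mathcal C$ and $\mathcal S_0$ vanish at the marked point to orders at least $b$ and $\rho$. It is cut out by $b+\rho$ equations. So any component $\mathcal W'$ of $\mathcal W$ through $[f_0]$ satisfies
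\begin{equation}\label{lower}
\dim\mathcal W'\ge b+1 .
\end{equation}
We shrink the chart whenever necessary. Each node of $B$ either persists over $\mathcal W'$ or is smoothed at its general point. Cutting the universal curve along the persistent nodes gives flat families with irreducible general fibres.

\step{Step 3. The tree moves out of $Y_0$.}
Suppose that all the maps in $\mathcal W'$ land in $Y_0$. Each of the families just obtained then maps into a single component of $Y_0$. No two adjacent components of $B$ do so, hence every node persists. A map in $\mathcal W'$ therefore consists of a central curve $B_0'\to\tilde P$, lines in the $\Pi_k$, deformations of the $\tilde Z_{\alpha(j)}$, and fibres of $\phi_c$.

The nodes on $B_0'$ are exactly its points on the double locus, where it is still transverse. The $(-1)$-curves are rigid. Each line is determined by its two nodes, and each fibre by its node. So the map is determined, up to finitely many choices, by $B_0'\to\tilde P$.

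Pulling back $P\to P/\tau$ and normalizing, we see that $B_0'\to\tilde P$ comes from a pair $(\pi_0',w')$. Here $\pi_0'$ is a smooth hyperelliptic cover of degree $n_0$ and genus $\frac12(r-1)$, with index $\rho$ at $p$. The function $w'$ is odd, with a single pole, of order $m$, at $p$.

The ramification divisor of $\pi_0'$ has degree $r-\rho-2$ away from $p$, and the branch locus is stable under $[-1]$. There are finitely many covers with given degree and branch locus. So $\pi_0'$ depends on at most $\frac12(r-\rho-2)$ parameters. The function $w'$ is $y$ times a polynomial of degree $\frac12(m-r)$. Thus
$$\dim\mathcal W'\le\tfrac12(r-\rho-2)+\tfrac12(m-r)+1=b,$$
contrary to \eqref{lower}. Hence a general map $f$ in $\mathcal W'$ lands in a fibre $\tilde S\times\{t\}$ with $t\ne0$.

\step{Step 4. All nodes are smoothed.}
Suppose a node persisted. The part of $B$ which it separates from $B_0$ would deform into a fibre with $t\ne0$, and would have degree $0$ on each component of $Y_0$. But this part is $\tilde Z_{\alpha(j)}$, which has degree $1$ on some $\Pi_k$, or else it is $\ell_j\cup\tilde Z_{\alpha(j)}$ or $F_c$, which have degree $1$ on $\tilde P$. So the source of $f$ is $\PP^1$.

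The image of $f$ lies in none of the divisors $\mathcal C,\mathcal S_i$, since that of $f_0$ does not. Its degrees on them are $b$ and $\rho\,\delta_{i,0}$. By the definition of $\mathcal W$, these intersections are concentrated at the marked point. Hence $f$ is a model. Its degrees on the $\mathcal R_i$ and over $X/\pm1$ are those of $f_0$. By 1.2 and 1.7 they are the stated $\gamma_i$ and $n$.\fin

\head{Proof of Theorem 4}
The conditions are necessary by 1.8. Conversely, it is enough to construct one model with invariants $(n,\rho,\gamma)$. Indeed $\frac12(\gamma^{(1)}-1)\ge d$ by (A). So 1.4 identifies the covers of that arithmetic genus with the models modulo the two-dimensional affine group, and 1.5 applies. Put $h=h(\gamma)$.

\step{Step 1. Consequences of {\rm(A)} and {\rm(B)}.}
For odd $\alpha$, condition (A) gives $\gamma\cdot\alpha\equiv n+\alpha_0\pmod2$, hence $I(\alpha)\equiv a(\alpha)+\alpha_0+\delta_{k(\alpha),0}$. If $\alpha$ has one odd coordinate, then $a(\alpha)$ and $\alpha_0+\delta_{k(\alpha),0}$ are both even. If it has three, they are both odd. So $I(\alpha)$ is always even.

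Let $c$ be any centre, put $N=N(c)$, and write
$$\gamma=mc+\textstyle\sum_k\xi_ku_k .$$
Choose the signs of the $u_k$ so that $\xi_k\ge0$ and $c+u_k\in\N^4$. For a blocked index this means $u_k=\ee_i$ and $\xi_k=\gamma_i$. The number $\xi_k-m$ is the scalar product of $u_k$ with $\gamma-m(c+u_k)$, an integer vector of even sum. So $\xi_k$ is an integer. By (B),
\begin{equation}\label{xi}
N-\xi_k-\rho\,\delta_{k,0}=I(c+u_k)\in2\N\qquad(k=0,\dots,3).
\end{equation}
In particular $N$ is an integer, $N\ge\rho$, and $\xi^{(1)}$ is odd.

If $h>1$ and $c$ is as in (D), then $h$ divides $N$. Indeed, by \eqref{blocked} we have $\xi_j=0$ for some $j\ge1$, so $N$ is even. If $h=4$, then $c=2l\ee_0$ and $N=n-2l(\gamma_0-ml)\equiv n\equiv0\pmod4$.

For $\rho=1$ this proves (D). It also proves (C). For $c=2l\ee_0$ we have $\gamma_j=\xi_j\equiv N\pmod 2$ for $j\ge1$. So $N+\gamma_1+\gamma_2+\gamma_3\ge4$ if some $\gamma_j\ne0$, and otherwise $4$ divides $N$.

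\step{Step 2. Choice of the centre.}
Assume (A)--(D) from now on. We choose $c$ so that $\xi^{(1)}\le m$. The point $y=\gamma/m$ lies in a unit cube with vertices in $\N^4$. If some vertex of even sum is at $\ell^1$-distance at most $1$ from $y$, take it as $c$. If $h>1$, then $y$ lies in a unit square or segment supported on the support of $\gamma$. That square or segment has such a vertex, and we choose it, so that $c$ is as in (D).

Otherwise let $c$ be the centre of the cube. The sixteen vectors $\pm u_0\pm\dots\pm u_3$ are the $\pm2\ee_i$ and the $2(c'-c)$, where $c'$ runs over the vertices of even sum. Each has scalar product at most $1$ with $y-c$, since
$$2(c'-c)\cdot(y-c)=2-\|y-c'\|_1<1 .$$
Hence again $\xi^{(1)}\le m$. In all cases $c\ne0$, because $\gamma^{(1)}>m$. By Step 1 and (D),
\begin{equation}\label{hN}
h\mid N\qquad\text{and}\qquad N\ge h\rho .
\end{equation}

\step{Step 3. A decomposition of $\gamma$.}
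Put $\bar\nu_k=N-\rho\,\delta_{k,0}$ if $k$ is free, and $\bar\nu_k=\xi_k$ if $k$ is blocked. By \eqref{blocked} and the choice of $c$, for $1\le i<j\le3$ we have $\bar\nu_i=\bar\nu_j=0$ if and only if $\gamma_i=\gamma_j=0$. Thus $h(\bar\nu)=h$.

We claim that $\bar\nu^{(1)}\ge\rho+2$. Suppose some $j\ge1$ is free, so that $\bar\nu_j=N$. If $N$ is odd, then $N\ge\rho$ and two other entries of $\bar\nu$ are odd. If $N$ is even, then $N\ge\rho+1$ and $\bar\nu_0$ is odd. Suppose instead that $1,2,3$ are blocked. Then $c=2l\ee_0$ with $l\ge1$, the index $0$ is free, and the claim is (C).

Consider the vectors $\nu\in\N^4$ such that
$$\nu_k\equiv\xi_k\pmod 2,\qquad \xi_k\le\nu_k\le\bar\nu_k,\qquad \nu^{(1)}=r:=\min(m,\bar\nu^{(1)}).$$
They exist, since $\xi^{(1)}\le r$ and both numbers are odd. For each of them $(N,\nu)$ satisfies (H1) and (H2), and $h(\nu)\ge h$. Choose one with $h(\nu)$ minimal. Form a list $\alpha(1),\dots,\alpha(r)$ with $\frac12(\nu_k+\xi_k)$ copies of $c+u_k$ and $\frac12(\nu_k-\xi_k)$ copies of $c-u_k$. These vectors lie in $\N^4$, and $\sum_j\alpha(j)+(m-r)c=\gamma$.

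If $h(\nu)=h$, then $(N,\nu)$ is admissible by \eqref{hN}, and 1.10 with $n_0=N$ gives the required model.

\step{Step 4. The case $h(\nu)>h$.}
Here $\nu\ne\bar\nu$, so $r=m$. Thus $\gamma=\sum_j\alpha(j)$ and $n=N+\sum_ja(\alpha(j))$, and $N$ is even. We modify two terms of the list without changing their sum.

Suppose first that $h(\nu)=4$, so that $\nu=(m,0,0,0)$. Some $\bar\nu_j$ with $j\ge1$ is at least $2$, so the minimality of $h(\nu)$ forces $\xi_0=m$. Hence all terms equal $\alpha=c+u_0$, and $\gamma=m\alpha$. As $h<4$ and $k(\alpha)=0$, the vector $\alpha$ has two non-zero coordinates, in positions $i\ne i'$. Replace two copies of $\alpha$ by $\alpha\pm(\ee_i+\ee_{i'})$. The new vectors lie in $\N^4$ and have the same non-zero index. The sum $\sum_ja(\alpha(j))$ increases by $2$. Up to the order of the last three entries, the pair $(N,\nu)$ becomes
$$\big(N-2,\ (m-2,2,0,0)\big).$$
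It is admissible, because $N\ge m+\rho\ge2\rho+2$.

Suppose now that $h(\nu)=2$ and $h=1$. After renumbering, $\nu=(\nu_0,\nu_1,0,0)$, with $\nu_0$ odd and $\nu_1\ge2$. Since $(\gamma_2,\gamma_3)\ne(0,0)$, the list contains $\alpha$ of index $0$ and $\beta$ of index $1$ whose sum has a non-zero coordinate in position $2$ or $3$. An odd vector has index $0$ or $1$ exactly when the sum of its first two coordinates is odd. So $\alpha+\beta$ also has a non-zero coordinate in position $0$ or $1$.

The difference $\alpha-\beta$ has square norm $2$. In view of the indices, it is $\pm\ee_0\pm\ee_1$ or $\pm\ee_2\pm\ee_3$. Choose $i$ in its support, and $i'$ outside its support with $\alpha_{i'}=\beta_{i'}\ge1$. Put
$$\varepsilon=(\beta_i-\alpha_i)\ee_i+\ee_{i'},\qquad \alpha'=\alpha+\varepsilon,\qquad\beta'=\beta-\varepsilon .$$
Then $\alpha',\beta'\in\N^4$ and $a(\alpha')+a(\beta')=a(\alpha)+a(\beta)+1$. Their indices lie in $\{2,3\}$, because $\varepsilon_0+\varepsilon_1$ is odd. They are distinct, because $\alpha'-\beta'\equiv\alpha-\beta\pmod2$. Replacing $\alpha,\beta$ by $\alpha',\beta'$ turns $(N,\nu)$ into the admissible pair
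$$\big(N-1,\ (\nu_0-1,\nu_1-1,1,1)\big).$$

In both cases, 1.10 applied to the new list and the new pair gives a model with invariants $(n,\rho,\gamma)$.\fin

\head{Proof of Corollary 5}
The first alternative is (B) for $\rho=1$, which is implied by (B) for any $\rho$. So necessity follows from 1.8. Sufficiency in the first case is Theorem 4 with $\rho=1$. In the second case, identify $\tilde Z_\alpha$ with $\PP^1$ so that its point on $\tilde s_0$ is $\infty$. Any polynomial $\PP^1\to\tilde Z_\alpha$ of degree $m$ is a model with invariants $(n,m,\gamma)$, and 1.4 applies.\fin

\head{Proof of Theorem 6}
Put $G=2g+1$ and
$$\Delta_j=4n-1+2m\,j(j+1)-(2j+1)G\qquad(j\in\N).$$
Then $g\le g(n,d)$ if and only if $\Delta_j\ge0$ for every $j$.

\step{The bound.}
Every $d$-osculating cover has $g\ge d$. Suppose that it satisfies (B), as it does when $\rho=1$. Summing $I(\alpha)\ge0$ over the four permutations of $\lambda(j)$ gives
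$$4n+2m\,j(j+1)-(2j+1)\gamma^{(1)}\ge\rho .$$
Since $\gamma^{(1)}\ge G$, we get $\Delta_j\ge0$.

\step{Existence for $d\le g\le g(n,d)$.}
As $G>m$, we can write $G=2jm+y$ with $j\ge1$ and $|y|\le m$. Take the centre $c=\frac j2(1,1,1,1)$, and choose the signs of the $u_k$ so that $u_k^{(1)}=1$. The number $n_0=n-\frac j2(G-mj)$ is an integer, and
$$\Delta_j=4n_0-1-y,\qquad \Delta_{j-1}=4n_0-1+y .$$
Hence $n_0\ge1$, and the odd number $r=\max(|y|,3)$ is at most $\min(m,4n_0-1)$.

Start from $(0,1,1,1)$ if $n_0$ is odd, and from $(1,2,0,0)$ if $n_0$ is even. Raising entries by $2$, without exceeding $(n_0-1,n_0,n_0,n_0)$, we reach a vector $\nu$ of sum $r$. The pair $(n_0,\nu)$ is admissible for $\rho=1$. For each $k$ take $\nu_k$ vectors among $c\pm u_k$, in such a way that the $r$ signs add up to $y$.

By 1.10 there is a model with $\rho=1$ and $\gamma^{(1)}=2jm+y=G$. Its degree is $n_0+\gamma\cdot c-\frac m2c^{(2)}=n$. Propositions 1.4 and 1.5 complete the proof of the first assertion.

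\step{The remaining covers.}
By 1.8, a cover which does not satisfy (B) comes from a polynomial of degree $m$ onto some $\tilde Z_\alpha$ with $k(\alpha)=0$. Write $\alpha^{(1)}=2l+1$. Then $l\ge1$, since $m<G\le m(2l+1)$. Put
$$n'=n-\tfrac12m\,l(l+1),\qquad G'=m(2l+1)-G .$$
We have $n'\in m\N$, $G'\in2\N$, and
$$\Delta_j=m\big(2(j-l)^2-1\big)-1+4n'+(2j+1)G' .$$
All the $\Delta_j$ are non-negative if $n'\ge m$ or if $G'\ge m-1$. So $g>g(n,d)$ forces $n'=0$, that is $\alpha=\lambda(l)$, and $0\le G'<m-1$. The inequality $G'\ge0$ means $g\le ml+d-1$.

If $L_l$ is singular, then $\sum_i\tilde r_i$ cuts $\tilde Z_{\lambda(l)}$ with odd multiplicity in at most $2l-1$ points. The finite branch points of a smooth $\Gamma\to\PP^1$ lie over these. Hence $G'\ge2m$, and $g\le g(n,d)$.

Finally, suppose that $n=\frac12m\,l(l+1)$ and that $L_l$ is smooth. For $G'=0$ we have $\Delta_l<0$, so $g(n,d)<ml+d-1$. Let $g\ge d$ satisfy $g(n,d)<g\le ml+d-1$. Then $G'=2s$ with $0\le2s<m-1$. Choose the coordinate on $\tilde Z_{\lambda(l)}$ so that $0$ is one of the $2l+1$ finite branch points of $L_l$. Let $f:\PP^1\to\tilde Z_{\lambda(l)}$ be a general scalar multiple of a polynomial with $s$ double roots and $m-2s$ simple roots. It is unramified over the other finite branch points. The normalization of $\Gamma_f$ thus has $m(2l+1)-2s=G$ finite branch points. It has genus $g$, and it is $d$-osculating by 1.4.\fin

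\link We end by showing that the restriction on $\rho$ in Theorem 4 cannot be dropped, whatever the curve $X$.

\head{Example 1.11}
Take $d=2$, $\rho=m=3$, $n=9$ and $\gamma=(4,3,3,1)$. Condition (A) holds and (D) is void. Condition (C) holds because $N(2l\ee_0)=6l^2-8l+9\ge7$. For (B), we compute
$$6I(\alpha)=(\gamma-3\alpha)^{(2)}+10-18\,\delta_{k(\alpha),0}.$$
If $k(\alpha)=0$, the coordinates of $\gamma-3\alpha$ have equal parities and are congruent to $(1,0,0,1)$ modulo $3$. So $(\gamma-3\alpha)^{(2)}\ge8$, and (B) holds, with equality for $\alpha=(2,1,1,1)$.

Suppose there were a model $f$ with these invariants. Let $\omega$ be the regular differential of $X$ which agrees with $dz$ at $q$. The residue theorem for $\iota^*T_0\cdot\pi^*\omega$, on the normalization of $\Gamma_f$, gives
$$\mathrm{res}_p(\iota^*T_1\cdot\pi^*\omega)=n .$$
Since $\rho=m$, this says that the coordinate $zT_1$ of $\tilde s_0$ takes the value $n/m=3$ at $f(\infty)$. The same computation applies to $\tilde Z_{(2,1,1,1)}$, which has degree $3$ and contact order $1$. It shows that this curve meets $\tilde s_0$ at the same point.

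The image of $f$ is not $\tilde Z_{(2,1,1,1)}$, because $\gamma\ne(6,3,3,3)$. The two curves therefore have positive intersection number, which contradicts $I(2,1,1,1)=0$.

\end{document}
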